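\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title{Sharp decay in the forbidden region for Toeplitz operators with bounded symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of decay, in the forbidden region, of eigenfunctions of Toeplitz operators with bounded measurable symbols. If the eigenvalue is $\lambda$, the mass at distance more than $d$ from the set where the symbol is below $\lambda+\epsilon$ is $O(\exp(-c\sqrt N\epsilon^{1/4}d))$, where $N$ is the inverse semiclassical parameter. On every smooth compact quantizable K\"ahler manifold, we construct examples with the same rate. In particular, for $d=\epsilon$, the localisation scale is exactly $N^{-2/5}$. This sharpens a theorem of Deleporte.
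\end{abstract}

\section{Introduction}

Eigenfunctions of a semiclassical operator are small where the symbol is far from the eigenvalue. For smooth symbols, this is a consequence of the symbolic calculus. Toeplitz quantization makes sense for symbols which are merely bounded, and for those no calculus is available. The purpose of this article is to find how much localisation survives.

Let $(M,\omega,J)$ be a compact connected K\"ahler manifold of complex dimension $n$. We assume that it is quantizable: $\omega$ is, up to the usual constant, the curvature of a Hermitian holomorphic line bundle $L$. The Szeg\H{o} projector $S_N$ is the orthogonal projector of $L^2(M,L^{\otimes N})$ onto the space $H^0(M,L^{\otimes N})$ of holomorphic sections. A bounded Borel function $f$ defines the Toeplitz operator
\[
T_N(f)u=S_N(fu),\qquad u\in H^0(M,L^{\otimes N}).
\]
Given a real symbol $f$ and an eigenvalue $\lambda$ of $T_N(f)$, we study the mass of the eigenfunction on
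\[
W(\epsilon,d)=\{x\in M,\ \dist(x,\{f<\lambda+\epsilon\})>d\}.
\]
Changing $f$ into $-f$ covers the other side of the forbidden region.

Deleporte \cite[Theorem 1]{Del} proved that, for $f\in L^\infty$ and $\epsilon>CN^{-\frac14+\delta}$, normalised eigenfunctions satisfy\footnote{In the arXiv version of \cite{Del}, the inequality in the definition of $W$ is printed the other way round. The proof there concerns the forbidden region, as above.}
\begin{equation}\label{eq:old}
\|u\|^2_{L^2(W(\epsilon,\epsilon))}\leq\frac C\epsilon\exp\left(-c(N\epsilon^4)^{\theta}\right),
\end{equation}
with $\theta=\frac14$ if the K\"ahler metric is $C^{1,1}$ and $\theta=\frac13$ if it is real-analytic. Our first result is the following.

\begin{theorem}\label{thr:upper}
Suppose that $\omega$ is Lipschitz. There exist $C>0$, $c>0$ such that, for any $N\geq1$, any Borel function $f:M\to[-1,1]$, any $\epsilon>0$ and any normalised $u\in H^0(M,L^{\otimes N})$ with $T_N(f)u=\lambda u$, one has
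\[
\int_M\exp\left(c\sqrt N\epsilon^{\frac14}\dist(x,\{f<\lambda+\epsilon\})\right)|u(x)|^2\,\dd x\leq C.
\]
In particular, for every $d>0$,
\[
\|u\|^2_{L^2(W(\epsilon,d))}\leq C\exp\left(-c\sqrt N\epsilon^{\frac14}d\right).
\]
\end{theorem}

Compared with \eqref{eq:old}, the powers $N^{\frac14}$ and $N^{\frac13}$ become $N^{\frac12}$, and both the prefactor $\epsilon^{-1}$ and the lower bound on $\epsilon$ disappear. The estimate is optimal in its three parameters, on every smooth manifold, including the real-analytic ones.

\begin{theorem}\label{thr:lower}
Suppose that $\omega$ is $C^\infty$. There exist positive constants $C,c,N_0,\epsilon_0,d_0$ such that, for any $N\geq N_0$, $0<\epsilon\leq\epsilon_0$ and $0<d\leq d_0$, there are a Borel function $f:M\to[-1,1]$ and a normalised $u\in H^0(M,L^{\otimes N})$ with $T_N(f)u=0$ and
\[
\|u\|^2_{L^2(W(\epsilon,d))}\geq c\exp\left(-C\sqrt N\epsilon^{\frac14}d\right).
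\]
\end{theorem}

Thus, in this range, the largest possible mass on $W(\epsilon,d)$ tends to zero if and only if $N^2\epsilon d^4\to+\infty$. For $d=\epsilon$, the condition reads
\[
\epsilon\gg N^{-\frac25}.
\]
It is observed in \cite{Del} that the scale $N^{-\frac14}$ in \eqref{eq:old} differs from the usual microlocal scale $N^{-\frac12}$. For bounded symbols, the true scale lies strictly between the two.

The symbol in Theorem \ref{thr:lower} depends on $N$. One cannot improve the rate by fixing the symbol and letting the constants depend on it.

\begin{theorem}\label{thr:fixed}
Suppose that $\omega$ is $C^\infty$. There exist positive constants $C,\epsilon_0,d_0$ such that the following is true.
\begin{enumerate}
\item Let $0<\epsilon\leq\epsilon_0$ and $0<d\leq d_0$. There is a Borel function $f:M\to[-1,1]$ such that, for infinitely many $N$, some normalised eigenfunction $u$ of $T_N(f)$ satisfies
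\[
\|u\|^2_{L^2(W(\epsilon,d))}\geq\exp\left(-C\sqrt N\epsilon^{\frac14}d\right).
\]
\item Let $\epsilon_N\to0$ with $\epsilon_N\geq N^{-\frac25}$. There is a Borel function $f:M\to[-1,1]$ such that, for infinitely many $N$, some normalised eigenfunction $u$ of $T_N(f)$ satisfies
\[
\|u\|^2_{L^2(W(\epsilon_N,\epsilon_N))}\geq C^{-1}N^{-n}\exp\left(-C\sqrt N\epsilon_N^{\frac54}\right).
\]
\end{enumerate}
\end{theorem}

We do not try to match the constants $c$ and $C$ in the exponents.

Decay of order $\exp(-c\sqrt N)$ was known for regular symbols. Kordyukov \cite{Kor} obtained it for smooth symbols by Agmon-type weighted estimates. For Lipschitz symbols, \cite[Theorem 2]{Del} gives the bound $C\sqrt N\exp(-c\sqrt Nd)$ as soon as $\epsilon$ and $d$ exceed $CN^{-\frac12}$, and a variant on $\C$ appears in \cite{DL}. These arguments commute the symbol with $S_N$, which requires regularity. When the symbol and the metric are real-analytic, the decay is $\exp(-cN)$ \cite{Del2}. In another direction, Finski \cite{Fin} proves localisation of Bergman kernels for very general measures, for which exponential decay may fail.

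We also use weighted estimates, but we never commute $f$ with anything. A direct argument of this kind gives a rate $\sqrt{N\epsilon}$. This is the square root of the condition number, as in the bound of Demko, Moss and Smith \cite{DMS} for band matrices. The fourth root comes from holomorphy. In units of $N^{-\frac12}$, the set where $|u|\leq\gamma|\nabla u|$ is essentially a tube of radius $\gamma$ around the zeros of $u$, and it carries a fraction $O(\gamma^4)$ of the mass. Only this set can obstruct decay at rate $\gamma$, and it cannot compete with the gap when $\gamma^4\ll\epsilon$. For the lower bounds, we choose the eigenfunction first, using Donaldson's transverse sections \cite{Don}, and we then find the symbol by the Hahn--Banach theorem.

Section \ref{sec:szego} collects the standard estimates that we need. Theorem \ref{thr:upper} is proved in Section \ref{sec:upper}. In Section \ref{sec:lower}, we construct symbols with a prescribed eigenfunction and prove Theorem \ref{thr:lower}. Section \ref{sec:fixed} adapts this construction to thin tubes and contains the proof of Theorem \ref{thr:fixed}.

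\section{Estimates on the Szeg\H{o} projector}\label{sec:szego}

\subsection{Rescaling}\label{sec:rescaling}

Let $g$ be the K\"ahler metric. If $\omega$ is only Lipschitz, we take for $g$ a fixed smooth K\"ahler metric instead, which changes distances by a bounded factor.

From now on, balls $B(x,r)$, Lipschitz constants, derivatives and the Laplacian $\Delta=\operatorname{div}\nabla$ refer to the rescaled metric $Ng$, unless otherwise stated. We write $\dist_N=\sqrt N\dist$. Integrals are taken with respect to the volume form of $N\omega$; this affects neither $T_N(f)$ nor the mass distribution of normalised sections. The pointwise Hermitian product is $(\cdot,\cdot)$, and the $L^2$ product is $\langle\cdot,\cdot\rangle$. Throughout, $N$ is larger than a constant depending on $M$, and the constants $C,c$ do not depend on $N$.

We use three elementary facts.

\emph{Charts.} Each $x\in M$ is the origin of holomorphic coordinates $z$ on $B(x,20)$ in which lengths agree with Euclidean lengths up to a factor $2$, and the Christoffel symbols are $O(N^{-\frac12})$. There, $L^{\otimes N}$ has a holomorphic frame $\mathbf e$ with $|\mathbf e|^2=e^{-\varphi}$ and $\|\varphi\|_{C^2}\leq C$. The matrix $(\varphi_{j\bar l})=(\partial_j\db_l\varphi)$ is uniformly positive and $CN^{-\frac12}$-Lipschitz. The Chern connection is given by $\nabla_j(F\mathbf e)=(\partial_jF-F\partial_j\varphi)\mathbf e$. For holomorphic $u$ and fixed $r\leq1$, the Cauchy inequalities give
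\begin{equation}\label{eq:cauchy}
\sup_{B(x,r/2)}\left(|u|+|\nabla u|+|\nabla^2u|\right)\leq C_r\|u\|_{L^2(B(x,r))}.
\end{equation}

\emph{Coverings.} Balls of radius $r$ have volume at most $Cr^{2n}$. For fixed $a\in(0,1]$, one can cover $M$ by balls $B(x_i,a)$ such that the balls $B(x_i,20)$ have bounded overlap.

\emph{Regularisation.} Let $\rho_0$ be $\gamma$-Lipschitz and let $1\leq\ell\leq\sqrt N$. Convolution at scale $c\ell$ in a fixed atlas gives a smooth function $\rho$ with
\begin{equation}\label{eq:reg}
|\rho-\rho_0|\leq C\gamma\ell,\qquad|\nabla\rho|\leq C\gamma,\qquad|\nabla^2\rho|\leq C\gamma/\ell.
\end{equation}
Moreover $\rho(x)$ is an average of values of $\rho_0$ on $B(x,\ell)$.

\subsection{Weighted estimates}

Our basic tool is H\"ormander's estimate, applied to $L^{\otimes N}\otimes K_M^{-1}$.

\begin{prop}[\cite{Hor,Dem}]\label{prop:horm}
There exist $c_0>0$, $C>0$ such that, for any smooth real function $\theta$ with $|\nabla^2\theta|\leq c_0$, any $\db$-closed square-integrable $(0,1)$-form $\alpha$ with values in $L^{\otimes N}$ can be written as $\alpha=\db E$ with
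\[
\int_Me^{-\theta}|E|^2\leq C\int_Me^{-\theta}|\alpha|^2.
\]
\end{prop}

The remaining statements of this section are only used for the lower bounds. The first one is well known \cite{Delin}; we recall the argument of Berndtsson and Charpentier \cite{BC}.

\begin{lem}\label{lem:min}
There exist $\kappa_1>0$, $C>0$ such that, for any $\kappa_1$-Lipschitz function $\rho$ and any Lipschitz section $\xi$,
\[
\|e^\rho(1-S_N)\xi\|\leq C\|e^\rho\db\xi\|.
\]
\end{lem}

\begin{proof}
By \eqref{eq:reg} with $\ell=1$, we may assume $|\nabla\rho|+|\nabla^2\rho|\leq C\kappa_1$. Let $E=(1-S_N)\xi$. For the weight $e^{-2\rho}$, the section $e^{2\rho}E$ is orthogonal to holomorphic sections, so it is the minimal solution of its $\db$-equation. By Proposition \ref{prop:horm},
\[
\|e^\rho E\|\leq C\|e^{-\rho}\db(e^{2\rho}E)\|\leq C\|e^\rho\db\xi\|+C\kappa_1\|e^\rho E\|.
\]
The last term is absorbed if $\kappa_1$ is small.
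\end{proof}

\begin{lem}\label{lem:inverse}
There exists $c>0$ such that, if $1\leq w\leq K$, if $\rho$ is $(c/K)$-Lipschitz and if $T_N(w)u=S_N\xi$, then $\|e^\rho u\|\leq3\|e^\rho\xi\|$.
\end{lem}

\begin{proof}
Let $E=(1-S_N)(e^{2\rho}u)$. By Lemma \ref{lem:min}, $\|e^{-\rho}E\|\leq\frac1{2K}\|e^\rho u\|$ if $c$ is small. Since $wu-\xi$ is orthogonal to $e^{2\rho}u-E$,
\[
\|e^\rho u\|^2\leq\langle wu,e^{2\rho}u\rangle=\langle wu,E\rangle+\langle\xi,e^{2\rho}u-E\rangle\leq\tfrac12\|e^\rho u\|^2+\tfrac32\|e^\rho\xi\|\|e^\rho u\|.\qedhere
\]
\end{proof}

Finally, we use the following weak form of a theorem of Christ.

\begin{prop}[{\cite[Theorem 1]{Chr}}]\label{prop:christ}
Suppose that $\omega$ is $C^\infty$. Let $U,V\subset M$ be fixed Borel sets with $\dist(U,V)>0$. For every $A>0$, one has $\|\one_US_N\one_V\|_{L^2\to L^2}\leq e^{-A\sqrt N}$ for $N$ large enough.
\end{prop}

\section{Decay of eigenfunctions for bounded symbols}\label{sec:upper}

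Theorem \ref{thr:upper} follows from a weighted estimate in which the error is of fourth order in the logarithmic derivative of the weight.

\begin{prop}\label{prop:agmon}
Suppose that $\omega$ is Lipschitz. There exist $k_0\in(0,1]$ and $C>0$ such that the following is true. Let $m>0$ be smooth and let $k:M\to[N^{-\frac12},k_0]$ be such that $\log k$ is $1$-Lipschitz and
\[
|\nabla m|\leq km,\qquad|\nabla^2m|\leq k^2m.
\]
If $w:M\to[-1,1]$ and $T_N(w)u=0$, then
\[
\int_M\left(w-\tfrac12|w|\right)m|u|^2\leq C\int_Mk^4m|u|^2.
\]
\end{prop}

We first deduce the theorem, and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{thr:upper}]
Let $w=\frac12(f-\lambda)$ and $Z=\{f<\lambda+\epsilon\}$. Since $\int w|u|^2=0$, the set $Z$ is not empty. We may assume $\epsilon\leq2$, for otherwise $Z=M$.

Let $\gamma=c_1\epsilon^{\frac14}$. We will choose a large constant $K$, and then a small constant $c_1$, so that in particular $K\gamma\leq1$. If $N$ is bounded or $\gamma<N^{-\frac12}$, then $\gamma\dist_N$ is bounded and there is nothing to prove. Otherwise, we regularise $(\gamma\dist_N(\cdot,Z)-1)_+$ at scale $\ell=1/\gamma$. This gives a smooth function $\rho\geq0$, vanishing on $Z$, with
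\[
\rho\geq\gamma\dist_N(\cdot,Z)-C,\qquad|\nabla\rho|\leq C\gamma,\qquad|\nabla^2\rho|\leq C\gamma^2.
\]
Let
\[
\eta=e^\rho-1+K\gamma,\qquad m=\eta^4,\qquad k=C_1\gamma\frac{e^\rho}{\eta}.
\]
One has $K\gamma e^\rho\leq\eta\leq e^\rho$, as well as $|\nabla\eta|\leq C\gamma e^\rho$ and $|\nabla^2\eta|\leq C\gamma^2e^\rho$. Hence, for some $C_1\geq1$ depending only on $M$,
\[
|\nabla m|\leq km,\qquad|\nabla^2m|\leq k^2m,\qquad\gamma\leq k\leq C_1/K,\qquad|\nabla\log k|\leq Ck.
\]
We fix $K$ so large that Proposition \ref{prop:agmon} applies.

Now $k^4m=C_1^4\gamma^4e^{4\rho}$ on $M$, and $m=K^4\gamma^4$ on $Z$. Outside $Z$, one has $w-\frac12|w|\geq\epsilon/4$. Therefore
\[
\frac\epsilon4\int_Mm|u|^2\leq2\int_Zm|u|^2+C\gamma^4\int_Me^{4\rho}|u|^2\leq C_2\gamma^4\int_Me^{4\rho}|u|^2,
\]
where $C_2$ does not depend on $c_1$. Since $e^{4\rho}\leq(1+\eta)^4\leq8+8m$, we obtain
\[
\int_Me^{4\rho}|u|^2\leq8+32C_2c_1^4\int_Me^{4\rho}|u|^2.
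\]
For $c_1$ small, this gives $\int e^{4\rho}|u|^2\leq16$, which is the claim.
\end{proof}

The proof of Proposition \ref{prop:agmon} rests on a bound for the set where a holomorphic section is much smaller than its derivative.

\begin{lem}\label{lem:small}
There exists $C>0$ such that, for any $u\in H^0(M,L^{\otimes N})$, $x\in M$ and $t>0$,
\[
\int_{B(x,1)\cap\{|u|\leq t|\nabla u|\}}|\nabla u|^2\leq Ct^2\int_{B(x,20)}|u|^2.
\]
\end{lem}

\begin{proof}
Assume $u\neq0$ and write $u=F\mathbf e$ in the chart at $x$. Let
\[
A=\max_{|z|\leq3}|F|=|F(z_0)|\quad\text{with }|z_0|\leq3,\qquad A'=\max_{|z|\leq9}|F|.
\]
On $\{|z|\leq2\}$ one has $|\nabla u|\leq C(|\partial F|+|F|)\leq CA$. The domain of integration is thus contained in $\Sigma=\{|z|\leq2,\ |F|\leq s\}$, with $s=CtA$.

The function $U=\log(s^2+|F|^2)$ is subharmonic, with
\[
\sum_j\partial_j\db_jU=\frac{s^2|\partial F|^2}{(s^2+|F|^2)^2}.
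\]
On $\Sigma$, the right-hand side is at least $|\partial F|^2/(4s^2)$. We apply Jensen's formula on the ball $\{|z-z_0|\leq6\}$, whose Green function with pole $z_0$ is bounded away from zero on $\Sigma\subset\{|z-z_0|\leq5\}$. This gives
\[
\int_\Sigma|\partial F|^2\leq Cs^2\Big(\max_{|z|\leq9}U-U(z_0)\Big)\leq Ct^2A^2\log\frac{A'^2}{A^2}\leq Ct^2A'^2.
\]
Also $\int_\Sigma|F|^2\leq Cs^2\leq Ct^2A'^2$. Finally, $A'^2\leq C\int_{B(x,20)}|u|^2$ by the mean value inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:agmon}]
Both $m$ and $k$ vary by a bounded factor on balls of radius $20$. Let $X=\sum X^j\partial_j$ be the global vector field of type $(1,0)$ defined by
\[
\sum_j\varphi_{j\bar l}X^j=\db_lm.
\]
It is Lipschitz, and
\[
|X|\leq C_1km,\qquad|\db X|\leq C\left(|\nabla^2m|+N^{-\frac12}|\nabla m|\right)\leq Ck^2m.
\]
We use the operator $m+\nabla_X$, which is the Kostant--Souriau operator of geometric quantization restricted to holomorphic sections (see \cite{Tuy}). Since $\db_l\nabla_ju=-\varphi_{j\bar l}u$, the terms containing $\db m$ cancel in
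\[
\db(mu+\nabla_Xu)=\sum_j(\db X^j)\nabla_ju.
\]
For $k_0$ small, Proposition \ref{prop:horm} applies with $\theta=\log m$. It provides a section $E$ such that $mu+\nabla_Xu-E$ is holomorphic and
\begin{equation}\label{eq:E}
\int_Mm^{-1}|E|^2\leq C\int_Mk^4m|\nabla u|^2\leq C\int_Mk^4m|u|^2.
\end{equation}
The last step uses \eqref{eq:cauchy} and a covering.

Since $wu$ is orthogonal to holomorphic sections,
\begin{equation}\label{eq:test}
\int_Mwm|u|^2\leq\int_M|w||u||\nabla_Xu|+\int_M|w||u||E|.
\end{equation}
The second term is at most $\frac14\int|w|m|u|^2+\int m^{-1}|E|^2$. For the first term, let $\Sigma=\{|u|\leq4C_1k|\nabla u|\}$. Distinguishing between $\Sigma$ and its complement, one has
\[
|w||u||\nabla_Xu|\leq\tfrac14|w|m|u|^2+4C_1^2k^2m|\nabla u|^2\one_\Sigma.
\]
We apply Lemma \ref{lem:small} on each ball $B(x_i,1)$ of a covering, with $t=Ck(x_i)$, and obtain
\[
\int_\Sigma k^2m|\nabla u|^2\leq C\int_Mk^4m|u|^2.
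\]
Together with \eqref{eq:E} and \eqref{eq:test}, this concludes the proof.
\end{proof}

\section{Slowly decaying eigenfunctions}\label{sec:lower}

From now on, $\omega$ is $C^\infty$.

\subsection{Transverse sections with a given profile}

Donaldson \cite{Don} proved that, for all large $N$, there is a smooth section $s$ of $L^{\otimes N}$ such that, everywhere on $M$,
\begin{equation}\label{eq:don}
|s|+|\nabla s|+|\nabla^2s|\leq C,\qquad|\db s|\leq CN^{-\frac12},\qquad|s|+|\nabla s|\geq c.
\end{equation}
This formulation is recalled in \cite{Gir}.

\begin{lem}\label{lem:profile}
There exist $\kappa_0\in(0,\frac14]$ and $C_0>0$ such that, for any $\kappa_0$-Lipschitz function $\psi$, there is $u\in H^0(M,L^{\otimes N})$ with
\[
C_0^{-1}e^\psi\leq|u|+|\nabla u|\leq C_0e^\psi\quad\text{on }M.
\]
\end{lem}

\begin{proof}
Take $\kappa_0\leq\kappa_1/2$ and let $\tau=\kappa_0+N^{-\frac12}$. Let $u=S_N(e^\psi s)$ and $E=e^\psi s-u$, so that $|\db E|\leq C\tau e^\psi$. For $x\in M$, Lemma \ref{lem:min} with $\rho=-\kappa_1\dist_N(\cdot,x)$ gives $\|E\|_{L^2(B(x,2))}\leq C\tau e^{\psi(x)}$. By the interior estimate for $\db$, the same bound holds for $\sup_{B(x,1)}|E|$. Hence
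\[
|e^{-\psi(x)}u-s|\leq C\tau\quad\text{on }B(x,1).
\]
By \eqref{eq:cauchy} and \eqref{eq:don}, this difference has bounded second derivatives on $B(x,\frac12)$. By interpolation, its gradient at $x$ is $O(\sqrt\tau)$. For $\tau$ small, the claim follows from \eqref{eq:don}.
\end{proof}

We say that $u$ is \emph{adapted to $\psi$} on a set if the inequalities of Lemma \ref{lem:profile} hold there with $2C_0$ in place of $C_0$. If $u$ is adapted to $\psi$ at $x$, then by \eqref{eq:cauchy}, for fixed $r\leq1$,
\begin{equation}\label{eq:below}
\|u\|_{L^2(B(x,r))}\geq c_re^{\psi(x)}.
\end{equation}

For $v\in H^0(M,L^{\otimes N})$, we consider the meromorphic function $H=v/u$ and its real part $G=G_+-G_-$, so that
\[
\re(v,u)=|u|^2G.
\]
Where $u$ is adapted, $H$ has simple poles along a smooth hypersurface. It is then locally integrable, and the distribution $\db H$ is a measure. The third item below expresses that $G$ has a definite negative part near a pole.

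\begin{lem}\label{lem:local}
There exist $a\in(0,1)$ and $C>0$ such that the following is true. Let $\psi$ be $1$-Lipschitz, let $u$ be adapted to $\psi$ on $B(x,1)$, and let $I_x=\int_{B(x,1)}|u|^2|G|$.
\begin{enumerate}
\item There is $t_x\in\R$ such that $|v-it_xu|\leq Ce^{-\psi(x)}I_x$ on $B(x,a)$.
\item For every $\tau>0$,
\[
e^{2\psi(x)}\int_{B(x,a)\cap\{|u|\leq\tau e^\psi\}}|G|\leq C\tau I_x.
\]
\item For every $0<r\leq\frac14$,
\[
e^{2\psi(x)}|\db H|(B(x,a))\leq CrI_x+Cr^{-3}\int_{B(x,1)}|u|^2G_-.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Dividing $u$ and $v$ by $e^{\psi(x)}$, we may assume $\psi(x)=0$. Write $u=F\mathbf e$. Then $F$ is bounded and $|F(0)|+|\partial F(0)|\geq c$.

We claim that there are uniformly bi-Lipschitz holomorphic coordinates $(\zeta,z')\in\D\times\D^{n-1}$ on a subset of $B(x,1)$, where $\D$ is the unit disc, such that $B(x,a)\subset\frac14\D^n$ and
\[
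\text{either}\quad|F|\asymp1\qquad\text{or}\quad F=r_1\zeta,
\]
with $r_1>0$ a constant. Indeed, suppose that $|\partial F(0)|\geq c/2$. After a rotation, $z\mapsto(F,z_2,\ldots,z_n)$ has a uniformly Lipschitz inverse on a polydisc of fixed radius $2r_1$ centred at $(F(0),0)$. If moreover $|F(0)|\leq r_1/8$, we take $(\zeta,z')=(F,z_2,\ldots,z_n)/r_1$. In all other cases $|F(0)|$ is bounded below, and we take a small polydisc around $x$.

On $\{\frac14<|\zeta|<1\}\times\D^{n-1}$, one has $|u|\asymp1$. There, $G$ is harmonic, with $L^1$ norm at most $CI_x$. On the compact connected set $\{|\zeta|=\frac12\}\times\frac12\overline\D^{n-1}$, we deduce $|G|+|\nabla G|\leq CI_x$. By the Cauchy--Riemann equations, $|H-it_x|\leq CI_x$ on this set, for some real $t_x$. The maximum principle in $\zeta$ then gives $|F(H-it_x)|\leq CI_x$ on $\frac12\D^n$. This is item 1.

In particular $|G|\leq CI_x/|u|$ on $B(x,a)$. In both cases of the alternative, the integral of $1/|u|$ over $B(x,a)\cap\{|u|\leq\tau e^\psi\}$ is at most $C\tau$. This is item 2.

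Item 3 is trivial when $|F|\asymp1$. When $F=r_1\zeta$, write $H=b(z')/\zeta+H_0$, with $b$ and $H_0$ holomorphic. Then $\db H=\pi b(z')\delta_0(\zeta)\dd\overline\zeta$. Since $|\zeta(H-it_x)|\leq CI_x$, one has $|H_0-it_x|\leq CI_x$ on $\frac12\D^n$. Therefore $G_-\geq(\re(b/\zeta))_--CI_x$. For each $z'\in\frac14\D^{n-1}$, integration in $\zeta$ gives
\[
\int_{|\zeta|<r}|\zeta|^2G_-\geq\tfrac23|b(z')|r^3-CI_xr^4.
\]
It remains to divide by $r^3$ and to integrate in $z'$.
\end{proof}

\subsection{Construction of the symbol}

The next proposition turns a subharmonic function into a symbol which is positive on a given set and annihilates a given section.

\begin{prop}\label{prop:symbol}
For every $K\geq1$, there exists $C>0$ such that the following is true. Let $\psi$ be $\kappa_0$-Lipschitz and let $u$ be given by Lemma \ref{lem:profile}. Let $\kappa:M\to(0,1]$ be such that $\log\kappa$ is $1$-Lipschitz, and let $\Omega\subset M$ be a Borel set. Suppose that some $\Phi\in C^{1,1}(M,\R)$ satisfies, almost everywhere,
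\[
|\Delta\Phi|\leq Ke^{2\psi},\qquad|\nabla\Phi|\leq K\kappa^{-1}e^{2\psi},\qquad\Delta\Phi\geq e^{2\psi}\ \text{ on }\Omega.
\]
Then there is a real Borel function $w$ such that
\[
T_N(w)u=0,\qquad w\geq1\ \text{ on }\Omega,\qquad|w|\leq C\kappa^{-4}\ \text{ on }M.
\]
\end{prop}

\begin{proof}
We first prove that, for some $C_1\geq1$ depending on $K$, every $v\in H^0(M,L^{\otimes N})$ satisfies
\begin{equation}\label{eq:dual}
\int_\Omega|u|^2G_+\leq C_1\int_{M\setminus\Omega}|u|^2G_++C_1\int_M\kappa^{-4}|u|^2G_-.
\end{equation}
Let $\tau\in(0,\frac14]$. Since $\omega$ is closed, $\int H\Delta\Phi$ is a constant multiple of $\int\db H\wedge\partial\Phi\wedge(N\omega)^{n-1}$. We cover $M$ by balls $B(x_i,a)$ and use item 3 of Lemma \ref{lem:local} with $r=\tau\kappa(x_i)$. This gives
\begin{equation}\label{eq:green}
\left|\int_MG\Delta\Phi\right|\leq C\int_M|\nabla\Phi|\,\dd|\db H|\leq C\tau\int_M|u|^2|G|+C\tau^{-3}\int_M\kappa^{-4}|u|^2G_-.
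\end{equation}
Let $Q=G_-+\one_{M\setminus\Omega}G_+$, so that $|G|=\one_\Omega G_++Q$. By hypothesis,
\[
\one_\Omega e^{2\psi}G_+\leq G\Delta\Phi+Ke^{2\psi}Q.
\]
We split $M$ according to whether $|u|>\tau e^\psi$ or not. By item 2 of Lemma \ref{lem:local},
\[
\int_Me^{2\psi}Q\leq\tau^{-2}\int_M|u|^2Q+C\tau\int_M|u|^2|G|.
\]
Since $|u|\leq C_0e^\psi$, these inequalities and \eqref{eq:green} yield
\[
\int_\Omega|u|^2G_+\leq C\tau\int_\Omega|u|^2G_++C\tau^{-2}\int_M|u|^2Q+C\tau^{-3}\int_M\kappa^{-4}|u|^2G_-.
\]
For $\tau$ small, this proves \eqref{eq:dual}.

Now let $w_{\min}=\one_\Omega-C_1\one_{M\setminus\Omega}$ and $w_{\max}=C_1\kappa^{-4}$. The set
\[
\{T_N(w)u,\ w_{\min}\leq w\leq w_{\max}\}\subset H^0(M,L^{\otimes N})
\]
is convex, and it is compact by weak-$*$ compactness. If it does not contain $0$, then by the Hahn--Banach theorem there is $v$ such that
\[
\re\langle v,T_N(w)u\rangle=\int_Mw|u|^2G>0
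\]
for all these $w$. Taking $w=w_{\min}$ on $\{G\geq0\}$ and $w=w_{\max}$ on $\{G<0\}$ contradicts \eqref{eq:dual}.
\end{proof}

\subsection{A forbidden ball}\label{sec:ball}

\begin{proof}[Proof of Theorem \ref{thr:lower}]
Let $x_0\in M$ be any point and let $t=\dist_N(\cdot,x_0)$. Fix $r_0>0$, smaller than the injectivity radius of $g$, such that $0\leq\Delta t\leq C/t$ for $0<t\leq r_0\sqrt N$. Let $d_0=r_0/4$ and, for a constant $A$ to be chosen, let
\[
\kappa=\max\left(A\epsilon^{\frac14},\frac4{r_0\sqrt N}\right),\qquad R=2\sqrt Nd+\frac1\kappa.
\]
Then $R+1/\kappa\leq r_0\sqrt N$. Once $A$ is fixed, we choose $\epsilon_0$ and $N_0$ so that $\kappa\leq\kappa_0$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,+\infty)$. We set
\[
\Omega=B(x_0,R),\qquad2\psi=-\kappa|t-R|,\qquad\Phi=2\kappa^{-2}e^{-\kappa R}\cosh(\kappa t)\chi(\kappa(t-R)).
\]
On $\Omega$, one has $\Delta\Phi\geq2e^{-\kappa R}\cosh(\kappa t)\geq e^{2\psi}$. The two upper bounds required in Proposition \ref{prop:symbol} hold with $K$ depending only on $M$, because $\sinh(\kappa t)\leq\kappa t\cosh(\kappa t)$ and $R\geq1/\kappa$. We obtain $u$ and $w$, with $|w|\leq CA^{-4}\epsilon^{-1}$. We fix $A$ so that $f=\epsilon w$ takes its values in $[-1,1]$.

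Then $T_N(f)u=0$ and $f\geq\epsilon$ on $\Omega$. Since $R/2>\sqrt Nd$, the set $W(\epsilon,d)$ contains $B(x_0,R/2)$. As $R\geq4$, this ball contains $cR^{2n}$ disjoint unit balls. By \eqref{eq:below},
\[
\|u\|^2_{L^2(B(x_0,R/2))}\geq cR^{2n}e^{-\kappa R},\qquad\text{while}\qquad\|u\|^2\leq C\int_Me^{-\kappa|t-R|}\leq CR^{2n}.
\]
Since $\kappa R\leq2A\sqrt N\epsilon^{\frac14}d+3$, the section $u/\|u\|$ has the required property.
\end{proof}

\begin{rem}\label{rem:tail}
Applying \eqref{eq:below} at a point where $t=R$ shows that $\|u\|\geq c$. Hence the normalised section also satisfies $|u|^2\leq Ce^{-\kappa|t-R|}$ on $M$.
\end{rem}

\section{Symbols independent of $N$}\label{sec:fixed}

To obtain a single symbol, we place examples for different values of $N$ in disjoint regions. Their eigenfunctions become quasimodes, to which we apply the following lemma.

\begin{lem}\label{lem:quasi}
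Let $f$ be real and let $u\in H^0(M,L^{\otimes N})$ be normalised, with $\|T_N(f)u\|\leq\tau$ and $\|u\|_{L^2(U)}\geq\mu>0$. Then $T_N(f)$ has a normalised eigenfunction $u'$, with eigenvalue $|\lambda|\leq2\tau/\mu$, such that $\|u'\|^2_{L^2(U)}\geq cN^{-n}\mu^2$.
\end{lem}

\begin{proof}
The component of $u$ along the eigenvalues $|\lambda|>2\tau/\mu$ has norm at most $\mu/2$. The other component thus has norm at least $\mu/2$ in $L^2(U)$. It is a combination of at most $CN^n$ orthonormal eigenfunctions, with coefficients of $\ell^2$ norm at most $1$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Shrinking balls}

\begin{proof}[Proof of Theorem \ref{thr:fixed}, item 2]
Fix pairwise disjoint sets $U_j=\{\dist(\cdot,x_j)<r_j\}$, $j\geq1$. For $N=N_j$ large, we apply the construction of Subsection \ref{sec:ball} at $x_j$, with parameters $(2\epsilon_N,\epsilon_N)$ in place of $(\epsilon,d)$. This gives a symbol $f_j$ and a normalised section $u_j$, whose mass on $B(x_j,R/2)$ is at least
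\[
\mu^2=c\exp\left(-C\sqrt N\epsilon_N^{\frac54}\right).
\]
Since $\epsilon_N\to0$ and $\sqrt N\epsilon_N^{\frac14}\geq N^{\frac25}$, we can take $N_j$ so large that $R\leq r_j\sqrt N/2$.

Let $f=f_j$ on $U_j$ for each $j$, and $f=0$ elsewhere. By Remark \ref{rem:tail}, whatever the choice of the other $N_i$,
\[
\|T_N(f)u_j\|\leq2\|u_j\|_{L^2(M\setminus U_j)}\leq CN^{\frac n2}\exp\left(-cr_j\sqrt N\epsilon_N^{\frac14}\right)=:\tau.
\]
For $N_j$ large, $2\tau/\mu\leq N^{-\frac25}\leq\epsilon_N$. Lemma \ref{lem:quasi}, with $U=B(x_j,R/2)$, provides an eigenfunction with $|\lambda|\leq\epsilon_N$. Since $f\geq2\epsilon_N$ on $B(x_j,R)$, one has $U\subset W(\epsilon_N,\epsilon_N)$.
\end{proof}

\subsection{Thin tubes}

When $d$ is fixed, there is no room for infinitely many disjoint balls, and we use thin tubes instead. Fix a smooth chart $y$ from an open subset of $M$ onto $\{|y|<10\}\subset\R^{2n}$. For a segment $\Gamma$ in this chart, $|\Gamma|$ is its Euclidean length and $\Gamma_\delta$ is its open Euclidean $\delta$-neighbourhood.

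\begin{prop}\label{prop:tube}
There exist $C>0$, $\epsilon_0>0$ such that the following is true. Let $0<\epsilon\leq\epsilon_0$, let $0<\delta\leq1$ and let $\Gamma=[p,q]\subset\{|y|\leq1\}$ with $p\neq q$. For $N$ large enough, depending on these data, there are a real Borel function $w$ and a normalised $u$ with $T_N(w)u=0$, such that
\[
|w|\leq\epsilon^{-1},\qquad w=2\text{ outside }\Gamma_\delta,\qquad w\geq\tfrac32\text{ outside }\{|y-p|<\delta\},
\]
and
\[
\|u\|^2_{L^2(\{|y-q|<\delta\})}\geq\exp\left(-C\sqrt N\epsilon^{\frac14}|\Gamma|\right).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thr:fixed}, item 1]
Let $C_1\geq1$ be such that $|y-y'|\leq C_1\dist(y,y')$ on $\{|y|\leq2\}$, and let $d_0=1/(C_1+2)$. For $j\geq1$, let
\[
q_j=(0,2^{-j}d,0,\ldots,0),\qquad p_j=q_j+((C_1+1)d,0,\ldots,0),\qquad\delta_j=2^{-j-3}d.
\]
Let $V_j$ be the $\delta_j$-neighbourhood of $[p_j,q_j]$. Each $V_j$ is at positive distance from $V_j'=\bigcup_{i\neq j}V_i$. Proposition \ref{prop:tube} gives $w_j$ and $u_j$ for $N=N_j$ large. We set $f=\epsilon w_j$ on $V_j$ for each $j$, and $f=2\epsilon$ elsewhere.

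One has $2u_j=-S_N((w_j-2)u_j)$, and $w_j-2$ vanishes outside $V_j$. Moreover $f-\epsilon w_j$ vanishes outside $V_j'$. By Proposition \ref{prop:christ}, for any given $A$ and for $N_j$ large enough,
\[
\|T_N(f)u_j\|\leq2\|u_j\|_{L^2(V_j')}\leq2\epsilon^{-1}e^{-A\sqrt N}.
\]
We choose $A$ large and apply Lemma \ref{lem:quasi} with $U=\{|y-q_j|<\delta_j\}$. It gives an eigenfunction with $|\lambda|\leq\epsilon/2$, whose mass on $U$ is at least $cN^{-n}\exp(-C\sqrt N\epsilon^{\frac14}d)$. For $N_j$ large, the prefactor is absorbed by doubling $C$.

Finally, $\{f<\lambda+\epsilon\}$ is contained in $\bigcup_i\{|y-p_i|<\delta_i\}$, which is at distance more than $d$ from $U$. Hence $U\subset W(\epsilon,d)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tube}]
In this proof, $C$ and $c$ depend only on $M$ and on the chart, whereas $C_*$ may also depend on $\epsilon,\delta,\Gamma$. We construct a solution which decays slowly along $\Gamma$ and fast across it. We then cut the symbol off and correct the resulting error.

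\emph{Step 1: the profile.} Let $\beta\in(0,1)$ be a small constant and $A$ a large constant. Let
\[
\gamma=A\epsilon^{\frac14},\qquad\sigma=\min(\delta/8,\gamma|\Gamma|).
\]
We take $\epsilon_0\leq\frac14$ so small that $\gamma\leq\beta$. Let $D(y)$ be the Euclidean distance to $\Gamma$. Fix a smooth non-decreasing function $\Theta$ with $\Theta(t)=t$ for $t\leq4$ and $\Theta$ constant for $t\geq5$. The functions
\[
\rho_1=\gamma\Theta\left(\sqrt{\sigma^2+|y-p|^2}\right),\qquad\rho_2=\beta\Theta\left(\sqrt{\sigma^2+D(y)^2}\right),\qquad\rho=\rho_1+\rho_2
\]
extend by constants to $C^{1,1}$ functions on $M$, independent of $N$.

On $\Gamma_\delta$, both $\rho_1$ and $\rho_2$ are convex and minimal at $p$. Since the Euclidean gradient of $\rho_1$ is a non-negative multiple of $y-p$, the two Euclidean gradients have a non-negative scalar product there. Let $\Omega=\Gamma_\delta\cap\{|y-p|\geq\sigma\}$. For the unscaled metric $g$, we deduce
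\[
|\dd\rho|_g\geq c\gamma\text{ on }\Omega,\qquad|\dd\rho|_g\geq c\beta\text{ on }\Gamma_\delta\setminus\Gamma_\sigma,\qquad|\dd\rho|_g\leq C\beta\text{ on }M.
\]
Now let
\[
\kappa=\gamma+|\dd\rho|_g,\qquad\Phi=e^{-\sqrt N\rho},\qquad e^{2\psi}=c_2\kappa^2\Phi.
\]
In the rescaled metric, $\log\kappa$ is $C_*N^{-\frac12}$-Lipschitz, $|\nabla\Phi|\leq\kappa\Phi$, and
\[
\left|\Delta\Phi-|\dd\rho|_g^2\Phi\right|\leq C_*N^{-\frac12}\Phi.
\]
We fix $c_2$ and $\beta$ small, depending only on $M$ and the chart. For $N$ large, Proposition \ref{prop:symbol} then applies, with $K$ independent of $\gamma,\delta,\Gamma$. After doubling the symbol, we obtain $u_0$, as in Lemma \ref{lem:profile}, and $w_0$ such that
\[
T_N(w_0)u_0=0,\qquad w_0\geq2\text{ on }\Omega,\qquad|w_0|\leq C\kappa^{-4}.
\]
We fix $A$ so that $|w_0|\leq\frac1{2\epsilon}$. On $\Gamma_\delta\setminus\Gamma_\sigma$, one has $2\leq w_0\leq K_1$, where $K_1=C\beta^{-4}$ does not depend on $\epsilon$.

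\emph{Step 2: cutting off the symbol.} Let $w_1=w_0$ on $\Gamma_\delta$ and $w_1=2$ elsewhere. Let $w_2=w_1$ outside $\Gamma_\sigma$ and $w_2=2$ on $\Gamma_\sigma$. Then $2\leq w_2\leq K_1$ on $M$.

One has $T_N(w_1)u_0=S_N\xi_0$, where $\xi_0=(w_1-w_0)u_0$ vanishes on $\Gamma_\delta$. Since $\rho_2\geq\beta\delta$ outside $\Gamma_\delta$,
\[
e^{\sqrt N\rho_1/2}|\xi_0|\leq C_*e^{-\beta\delta\sqrt N/2}.
\]
Let $u_1=-T_N(w_2)^{-1}S_N\xi_0$. The function $\sqrt N\rho_1/2$ is $C\gamma$-Lipschitz, so Lemma \ref{lem:inverse} applies to it if $\epsilon_0$ is small. With \eqref{eq:cauchy}, it gives
\[
|u_1|+|\nabla u_1|\leq C_*N^{\frac n2}e^{-\beta\delta\sqrt N/2}e^{-\sqrt N\rho_1/2}\quad\text{on }M.
\]
On $\Gamma_{3\sigma}$ one has $\rho_2\leq4\beta\sigma\leq\beta\delta/2$. Therefore, for $N$ large,
\begin{equation}\label{eq:u1}
|u_1|+|\nabla u_1|\leq e^{-\beta\delta\sqrt N/5}e^\psi\quad\text{on }\Gamma_{3\sigma}.
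\end{equation}
In particular, $u=u_0+u_1$ is adapted to $\psi$ on $\Gamma_{3\sigma}$. It satisfies
\[
T_N(w_1)u=S_N\xi_1,\qquad\xi_1=(w_1-w_2)u_1,
\]
and $\xi_1$ vanishes outside $\Gamma_\sigma$.

\emph{Step 3: removing the error.} We look for a real function $w_3$ with $|w_3|\leq\frac12\one_{\Gamma_{2\sigma}}$ and $T_N(w_3)u=-S_N\xi_1$. By the Hahn--Banach theorem, it exists provided that, for all $v\in H^0(M,L^{\otimes N})$,
\begin{equation}\label{eq:dual2}
|\re\langle v,\xi_1\rangle|\leq\tfrac12I,\qquad\text{where }I=\int_{\Gamma_{2\sigma}}|\re(v,u)|.
\end{equation}
For $x\in\Gamma_\sigma$, let $t_x$ be given by item 1 of Lemma \ref{lem:local}; note that $I_x\leq I$ for $N$ large. The segment $[p,x]$ lies in $\Gamma_\sigma$. Choose on it points $x_0=p,x_1,\ldots,x_l=x$, with $l\leq C\sqrt N$ and $\dist_N(x_j,x_{j+1})\leq a/2$. The function $\rho$ is non-decreasing along this segment, so $\psi(x_j)\geq\psi(x)-C_*$.

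The ball $B(x_j,a/2)$ is contained in both $B(x_j,a)$ and $B(x_{j+1},a)$. Item 1 of Lemma \ref{lem:local} and \eqref{eq:below} thus give
\[
|t_{x_j}-t_{x_{j+1}}|\leq Ce^{-2\psi(x_j)}I\leq C_*e^{-2\psi(x)}I.
\]
Summing over $j$, we obtain
\[
|v-it_pu|\leq C_*\sqrt Ne^{-\psi}I\quad\text{on }\Gamma_\sigma.
\]
The number $\langle u,\xi_1\rangle=\langle u,T_N(w_1)u\rangle$ is real. Hence, by \eqref{eq:u1},
\[
|\re\langle v,\xi_1\rangle|=|\re\langle v-it_pu,\xi_1\rangle|\leq C_*N^{n+\frac12}e^{-\beta\delta\sqrt N/5}I.
\]
This proves \eqref{eq:dual2} for $N$ large.

The function $w=w_1+w_3$ satisfies $T_N(w)u=0$ and the required bounds. Finally, $\|u\|^2\leq C_*N^n$ and $\rho(q)\leq\gamma|\Gamma|+2\sigma\leq3\gamma|\Gamma|$. By \eqref{eq:below} at $q$, the mass of $u/\|u\|$ on $B(q,1)\subset\{|y-q|<\delta\}$ is at least $\exp(-4\gamma|\Gamma|\sqrt N)$ for $N$ large.
\end{proof}

\end{document}
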